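\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\site}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of clairvoyant scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scheduler who knows the whole future of two independent random walks on a
large complete graph can, with positive probability, delay them so that they
never meet. This theorem of G\'acs has two known proofs, both long multiscale
constructions. We give a short, self-contained proof in which the induction
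carries only two numbers from one scale to the next. The main step is a
restart argument that bounds the cost of crossing a bad segment of either
walk without examining the structure of the segment.
\end{abstract}

\section{Introduction}

\subsection{The model}

Let $Z_0=X$ and $Z_1=Y$ be independent random walks on the complete graph
$K_m$. Each starts at a uniformly chosen vertex and at every step jumps to a
uniformly chosen different vertex. A \emph{delay sequence} is a sequence of
integers $0=t(0)<t(1)<\dotsb$. Given delay sequences $t_0,t_1$, a
\emph{collision} is a choice of $a\ne b$ and $n,k$ with
\[
  t_a(n)\le t_b(k)<t_a(n+1),\qquad Z_a(n)=Z_b(k).
\]
The walks are \emph{compatible} if some pair of delay sequences has no
collision. The question of whether this can have positive probability is
Winkler's clairvoyant demon problem~\cite{CTW}. G\'acs~\cite{Gacs} answered it
for large $m$, and we reprove his result.

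\begin{theorem}[Main]\label{thm:main}
For $m\ge 2^{2400}$, two independent random walks on $K_m$ are compatible with
positive probability. This probability tends to $1$ as $m\to\infty$.
\end{theorem}

We have not tried to make the bound on $m$ small. By symmetry, the theorem
also holds for any two fixed, distinct starting vertices. It holds as well
with a loop at each vertex, since repeating a term of a sequence does not
affect compatibility.

The proof has three ideas.
\begin{enumerate}
\item In the associated oriented percolation, one kind of path, called an
\emph{arch}, is enough for all the geometry. Neighboring arches must
intersect, so they can be joined into long paths.
\item The places where an arch is missing are likely to lie in a single
horizontal or vertical strip. So only one obstacle has to be passed at each
scale.
\item To pass it, we cut the corresponding segment of one walk into pieces,
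each of which the other walk crosses with probability at least $1/2$. The
number of pieces has a rapidly decreasing geometric tail.
\end{enumerate}

\subsection{Related work}

The proof in~\cite{Gacs} extends the method that G\'acs developed for
compatible binary sequences~\cite{GacsChat}. It builds a hierarchy of traps,
walls of various ranks, holes and clean points. Basu, Sidoravicius and
Sly~\cite{BSS}, building on~\cite{BS}, gave a second proof. They use blocks
of random length, with recursive estimates for the lengths and for several
kinds of crossings. The undirected version of the percolation problem was
solved in~\cite{BBS,Winkler}. In the directed version, the probability of
being blocked far from the origin decays no faster than
polynomially~\cite{GacsHard}. For the related model of stretched lattices,
Hil\'ario, S\'a, Sanchis and Teixeira~\cite{HSST} replaced random blocks by
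fixed ones, to which they assign recursively defined defect intensities.

We use no result of these papers, but we owe them several ideas. The plan of
passing an obstacle by trying many locations for a \emph{hole} comes
from~\cite{GacsChat,Gacs}. Both~\cite{Gacs} and~\cite{BSS} judge a segment of
one walk by a conditional probability over the other walk. The tail bound in
our Lemma~\ref{lem:holes} is of the same kind as the central recursive
estimate of~\cite{BSS}. Our Lemma~\ref{lem:strip} is a form of the trap cover
lemma of~\cite{Gacs}. Joining oriented paths by planarity is classical, and
so is the use of restarts to obtain geometric tails; see
Durrett~\cite{Durrett}.

What appears to be new is the way the tail bound is obtained. It follows
directly from the fact that a path from the origin is likely to exist, and it
needs no recursion of its own. This is why ranks, clean points and random
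blocks can all be dispensed with.

\subsection{A percolation}\label{sec:perc}

We use a reformulation due to Alon (see~\cite{BSS}). Extend $X$ and $Y$ to
independent stationary walks indexed by $\bbZ$. The \emph{site}
$(i,j)\in\bbZ^2$, in column $i$ and row $j$, is \emph{open} if
$X(i)\ne Y(j)$. A \emph{path} is a sequence of sites with steps $(1,0)$ and
$(0,1)$, and it is open if all its sites are. The law of this percolation is
invariant under translations and under exchanging the two coordinates.

It suffices to find an infinite open path from the origin. Indeed, almost
surely each walk visits every vertex infinitely often, so such a path cannot
remain in one row or column. Let $t_0(n)$ be the number of steps it takes to
reach column $n$, and $t_1(k)$ the number it takes to reach row $k$. If
$t_0(n)\le t_1(k)<t_0(n+1)$ or $t_1(k)\le t_0(n)<t_1(k+1)$, then the path
visits $(n,k)$, so $X(n)\ne Y(k)$. Thus these delay sequences have no
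collision.

\section{Outline of the proof}\label{sec:outline}

\subsection{Renormalization}

The site $(i,j)$ has \emph{time} $t=i+j$ and \emph{height} $h=j-i$, and we
also write it as $\site{t}{h}$. Here $t$ and $h$ can be any integers of equal
parity. We regard a path as a function $\gamma$ giving its height at each
time, so that $|\gamma(t+1)-\gamma(t)|=1$.

Let $\ell_0\ge2^{200}$ be a multiple of $4$ with $\ell_0^{12}\le m$. Define
\[
  N_k=\lceil \ell_k^{1/2}\rceil,\qquad \ell_{k+1}=N_k\ell_k,\qquad
  w_k=\ell_k^{9/10},\qquad v_k=\ell_k^{3/4}.
\]
When the level $k$ is fixed, we omit the index and mark the quantities of
level $k+1$ with a star. The numerical inequalities used below all hold for
$\ell\ge2^{200}$. The main ones are
\begin{equation}\label{eq:params}
\begin{gathered}
  \ell^{3/2}\le\ell^*\le2\ell^{3/2},\qquad
  8v\log_2\ell\le w\le\ell/2,\\
  2\ell\le v^*,\qquad 2\ell^{5/4}\le w^*,\qquad w^*/N\le w/1024 .
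\end{gathered}
\end{equation}

\begin{definition}[Arches]
An \emph{arch} at the site $\site{t}{h}$ is an open path $\gamma$ on the time
interval $[t-\ell,t+\ell]$ with
\[
  \gamma(t-\ell)\le h-w,\qquad \gamma(t)\ge h+w,\qquad \gamma(t+\ell)\le h-w.
\]
A site is \emph{good} if there is an arch at it, and \emph{bad} otherwise.
Let $\eps=\eps_k$ be the probability that a given site is bad.
\end{definition}

\begin{definition}[Initial paths]
An \emph{initial path} is an open path $\gamma$ on $[0,30\ell]$ that starts
at the origin and satisfies $|\gamma|\le v$ throughout. Let
$\delta=\delta_k$ be the probability that there is no initial path.
\end{definition}

\begin{lemma}[Main]\label{lem:main}
For all $k\ge0$ we have $\eps_k\le\ell_k^{-10}$ and $\delta_k\le\ell_0^{-8}$.
\end{lemma}

This implies Theorem~\ref{thm:main}. The event that some open path from the
origin has $30\ell_k$ steps decreases with $k$, and its probability is at
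least $1-\ell_0^{-8}$. On the intersection of these events, K\"onig's lemma
gives an infinite open path from the origin. We can take $\ell_0=2^{200}$
when $m\ge2^{2400}$, and we can let $\ell_0\to\infty$ as $m\to\infty$.

\subsection{The rest of the paper}

Section~\ref{sec:arches} shows how to join arches. Section~\ref{sec:holes}
shows that if $\delta$ is below a small absolute constant, then holes through
a strip are missing only with probability $O(\ell^{-20})$.
Section~\ref{sec:scale-up} uses these two facts to bound $\delta^*$ and
$\eps^*$. Section~\ref{sec:main-proof} completes the induction.

\section{Arches and tracks}\label{sec:arches}

\subsection{Dependencies}

Given the values $Y(j)$ for $j<b$, the vertex $Y(b)$ is uniform on $m-1$
vertices instead of $m$, and the later transitions are unchanged. Since
$m/(m-1)\le2$, every event $E$ determined by $Y(b),Y(b+1),\dotsc$ satisfies
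\begin{equation}\label{eq:mix}
  \Prob\bigl(E\mid Y(j),\ j<b\bigr)\le2\,\Prob(E).
\end{equation}
The same holds for $X$.

Call two sites \emph{separated} if their columns differ by more than $2\ell$
and their rows also differ by more than $2\ell$.

\begin{lemma}\label{lem:two-bad}
Two separated sites are both bad with probability at most $4\eps^2$.
\end{lemma}

\begin{proof}
Consider an arch at $(i,j)=\site{t}{h}$. Each of its sites is within $\ell$
steps of the middle, which is higher than $h$, and within $\ell$ steps of an
end, which is lower than $h$. So the arch stays within $\ell$ of height $h$,
as well as within $\ell$ of time $t$. Hence the goodness of $(i,j)$ depends
only on $X$ over $[i-\ell,i+\ell]$ and $Y$ over $[j-\ell,j+\ell]$.

For separated sites, the two segments of $X$ are disjoint. By~\eqref{eq:mix},
their joint law is at most twice the product of their laws. The same is true
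of the two segments of $Y$, and $X$ is independent of $Y$.
\end{proof}

A \emph{strip} is a set of the form $[c,c+6\ell]\times\bbZ$ (vertical) or
$\bbZ\times[c,c+6\ell]$ (horizontal).

\begin{lemma}[Strip]\label{lem:strip}
A finite set of sites, no two of which are separated, lies in a strip.
\end{lemma}

\begin{proof}
If the set lies in no vertical strip, it has two sites $p,p'$ whose columns
differ by more than $4\ell$. Their rows then differ by at most $2\ell$. Any
other site of the set differs in column by more than $2\ell$ from one of
$p,p'$, so its row is within $2\ell$ of the row of that one. Thus all the
rows lie in an interval of length $6\ell$.
\end{proof}

\subsection{Following a track}

\begin{definition}[Tracks]
A \emph{track} is a finite sequence of sites $z_r=\site{t_r}{h_r}$ with
\[
  t_{r+1}=t_r+\ell,\qquad |h_{r+1}-h_r|\le w/100 .
\]
A path $F$ \emph{covers} $z_r$ if it is defined on $[t_r-\ell,t_r+\ell]$ and
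satisfies $|F-h_r|\le w/2$ there.
\end{definition}

\begin{lemma}[Joining]\label{lem:join}
Let $F$ be an open path, and suppose that each site of a track is good or is
covered by $F$. Then there is an open path $\gamma$, running from the first
time of the track to the last, such that $|\gamma(t_r)-h_r|\le\ell$ for all
$r$. Moreover, $\gamma(t_r)=F(t_r)$ whenever $F$ covers $z_r$.
\end{lemma}

\begin{proof}
Let $P_r=F$ if $F$ covers $z_r$, and otherwise let $P_r$ be an arch at $z_r$.
We claim that $P_r$ and $P_{r+1}$ meet during $[t_r,t_{r+1}]$. This is clear
if both are $F$. Otherwise at least one is an arch, and the definitions give
\begin{align*}
  P_r(t_r)-P_{r+1}(t_r)&\ge w/2-|h_{r+1}-h_r|>0,\\
  P_r(t_{r+1})-P_{r+1}(t_{r+1})&\le -w/2+|h_{r+1}-h_r|<0 .
\end{align*}
The difference $P_r-P_{r+1}$ is always even and changes by at most $2$ in one
step, so it vanishes at some time in between.

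On $[t_r,t_{r+1}]$, let $\gamma$ follow $P_r$ until a meeting time and
$P_{r+1}$ afterwards. Then $\gamma(t_r)=P_r(t_r)$ for all $r$, and this is
within $\ell$ of $h_r$.
\end{proof}

\section{Lower bounds on holes}\label{sec:holes}

\begin{definition}[Holes]
A \emph{hole} at a site $z$ is an open path of $20\ell$ steps that starts at
$z$ and stays within $w/4$ of the height of $z$.
\end{definition}

\begin{lemma}[Holes]\label{lem:holes}
Suppose that $\delta\le2^{-202}$, and let $z$ be a site. With probability at
least $1-2\ell^{-20}$, there is a hole at $z+(0,e)$ for some integer
$e\in[0,\ell^{5/4}]$. The same holds with $z+(e,0)$ in place of $z+(0,e)$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to prove the first statement with $z$ the origin.
Put
\[
  n=11\ell,\qquad s=\lceil(\log_2\ell)/10\rceil .
\]

\medskip\noindent
1. \emph{Easy and hard words.}
A \emph{word} is a sequence $x=(x_0,\dots,x_p)$ of vertices. We write
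$X[a,b]$ for the word $(X(a),\dots,X(b))$. A \emph{crossing} of $x$ is a path
from the origin to column $p$ all of whose sites $(i,j)$ satisfy
$x_i\ne Y(j)$ and $|j-i|\le v$. Call $x$ \emph{easy} if it has a crossing
with probability at least $3/4$, and \emph{hard} otherwise. Here $x$ is fixed
and the probability is over $Y$. We need three properties.
\begin{itemize}
\item[(a)] A prefix of an easy word is easy, since a crossing can be
truncated.
\item[(b)] A word of two letters is easy, since the path $(0,0),(1,0)$ fails
to be a crossing with probability at most $2/m$.
\item[(c)] Permuting the vertices of $K_m$ preserves easiness, since it
preserves the law of $Y$.
\end{itemize}
An initial path ends in a column numbered at least $(30\ell-v)/2\ge n$, so it
contains a crossing of $X[0,n]$. By Markov's inequality,
\[
  q:=\Prob\bigl(X[0,n]\text{ is hard}\bigr)\le4\delta\le2^{-200}.
\]

\medskip\noindent
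2. \emph{With probability at least $1-\ell^{-20}$, the word $X[0,n]$ can be
cut into at most $s$ easy words.}
We cut greedily, letting consecutive pieces share one letter. Put $a_0=0$. If
$a_r<n$, let $a_{r+1}$ be the largest $b\in(a_r,n]$ for which $X[a_r,b]$ is
easy; it exists by~(b). If $a_r=n$, put $a_{r+1}=n$.

Fix $a<n$. By~(a) and induction on $r$, the event $\{a_r=a\}$ is determined
by $X[0,a+1]$. By the Markov property, the conditional probability that
$X[a,a+n]$ is hard, given $X[0,a+1]$, depends only on the pair
$(X(a),X(a+1))$. Any ordered pair of distinct vertices can be mapped to any
other by a permutation. So by~(c) this conditional probability is constant,
and it therefore equals $q$.

If $a_r=a$ and $a_{r+1}<n$, then $X[a,n]$ is hard, and by~(a) so is
$X[a,a+n]$. Summing over $a$ gives
$\Prob(a_{r+1}<n)\le q\,\Prob(a_r<n)$. Hence
\[
  \Prob(a_s<n)\le q^s\le2^{-200s}\le\ell^{-20}.
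\]
From now on, fix a value of $X$ for which $a_s=n$. All remaining
probabilities are over $Y$.

\medskip\noindent
3. \emph{For every $b$, given the values $Y(j)$ for $j<b$, there is a hole at
$(0,b)$ with probability at least $2^{-s}$.}
Try to cross the first piece $X[a_0,a_1]$ starting from $(0,b)$, that is,
using $Y(b),Y(b+1),\dotsc$ in place of $Y(0),Y(1),\dotsc$. If this is
possible, take a crossing that ends in the lowest possible row, say at
$(a_1,j)$. Since paths never return to a lower row, the event that this
lowest row is $j$ is determined by $Y(b),\dots,Y(j)$. Now try to cross the
second piece starting from $(a_1,j+1)$, and continue in the same way.

Each attempt is made on an easy word and uses only rows above those already
examined. By~\eqref{eq:mix}, it fails with conditional probability at most
$2\cdot\frac14$. So all the attempts succeed with probability at least
$2^{-s}$.

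In that case, the crossings and the upward steps between them form an open
path from $(0,b)$ to column $n$. Its height stays within $s(v+1)\le w/4$ of
the starting height. Its number of steps is $2n$ plus its net change of
height, which is at least $22\ell-w/4\ge20\ell$. Its first $20\ell$ steps
therefore form a hole.

\medskip\noindent
4. \emph{Repeated trials.}
The existence of a hole at $(0,b)$ is determined by
$Y(b),\dots,Y(b+20\ell)$. Apply Part~3 successively to the multiples $b$ of
$21\ell$ in $[0,\ell^{5/4}]$. There are at least $\ell^{1/4}/21$ of them, and
$2^{-s}\ge\ell^{-1/10}/2$. So the probability that none of them gives a hole
is at most $\exp(-\ell^{3/20}/42)\le\ell^{-20}$. Together with Part~2, this
proves the lemma.
\end{proof}

\section{Probability bounds after scale-up}\label{sec:scale-up}

\subsection{Initial paths}

\begin{lemma}\label{lem:initial}
We have $\delta^*\le\delta+30N\eps$.
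\end{lemma}

\begin{proof}
Suppose that there is an initial path $F$ of level $k$, and that all sites of
the track $\site{r\ell}{0}$, $1\le r\le30N$, are good. This fails with
probability at most $\delta+30N\eps$.

Since $v\le w/2$, the path $F$ covers the first site of the track.
Lemma~\ref{lem:join} gives an open path $\gamma$ on $[\ell,30\ell^*]$ with
$\gamma(\ell)=F(\ell)$ and $|\gamma(r\ell)|\le\ell$ for all $r$. Extend it by
$F$ on $[0,\ell]$. The resulting path starts at the origin, and its height is
at most $2\ell\le v^*$ in absolute value. So it is an initial path of level
$k+1$.
\end{proof}

\subsection{Arches}

\begin{lemma}\label{lem:arches}
If $\eps\le\ell^{-10}$ and $\delta\le2^{-202}$, then
$\eps^*\le(\ell^*)^{-10}$.
\end{lemma}

\begin{proof}
We construct an arch of level $k+1$ at the origin. The words good, bad and
hole refer to level $k$.

\medskip\noindent
1. \emph{The track.}
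For $|r|\le2N$, let $z_r=\site{r\ell}{h_r}$, where $h_r$ is an even integer
within $1$ of
\[
  3w^*\bigl(1-2|r|/N\bigr).
\]
These sites form a track, since $6w^*/N+2\le w/100$ by~\eqref{eq:params}.
Both the column and the row of $z_r$ increase by at least
$(\ell-w/100)/2\ge\ell/3$ when $r$ increases by $1$.

Let $S$ be the set of all sites $z_r+(0,e)$ and $z_r+(e,0)$, where
$|r|\le2N$ and $e$ is an integer in $[0,\ell^{5/4}]$. Then
$|S|\le2(4N+1)(\ell^{5/4}+1)\le\ell^2$.

\medskip\noindent
2. \emph{Two likely events.}
Consider the following events.
\begin{itemize}
\item[(i)] No two bad sites of $S$ are separated.
\item[(ii)] For every $r$, there are integers $e,e'\in[0,\ell^{5/4}]$ with
holes at $z_r+(0,e)$ and at $z_r+(e',0)$.
\end{itemize}
By Lemmas~\ref{lem:two-bad} and~\ref{lem:holes}, the probability that one of
them fails is at most
\[
  \tfrac12\ell^4\cdot4\ell^{-20}+2(4N+1)\cdot2\ell^{-20}
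  \le3\ell^{-16}\le(2\ell^{3/2})^{-10}\le(\ell^*)^{-10}.
\]
It remains to find the arch when both hold.

\medskip\noindent
3. \emph{Passing through the strip.}
By~(i) and Lemma~\ref{lem:strip}, all bad sites of $S$ lie in one strip. By
Part~1, the indices $r$ for which $z_r$ lies in this strip are consecutive,
and there are at most $19$ of them. So we can choose $a$ with $|a|\le2N$ such
that all such indices greater than $-2N$ satisfy $a<r<a+20$.

We translate the track along the strip: let $z'_r=z_r+(0,e)$ if the strip is
vertical, and $z'_r=z_r+(e,0)$ if it is horizontal. By~(ii), we can choose
$e\in[0,\ell^{5/4}]$ so that there is a hole $F$ at $z'_a$.

Consider the track $z'_r$, $-2N<r\le2N$. If $a<r<a+20$, then $F$ covers
$z'_r$, because $F$ has $20\ell$ steps and $w/4+19w/100\le w/2$. Every other
site of this track belongs to $S$ and lies outside the strip, so it is good.

Lemma~\ref{lem:join} now gives an open path $\gamma$ on
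$[(1-2N)\ell+e,\;2N\ell+e]$, an interval that contains $[-\ell^*,\ell^*]$.
The translation changed times and heights by $e$ in absolute value, so
\[
  |\gamma(r\ell)-h_r|\le\ell+2e\le2w^*-1\qquad\text{for }|r|\le N .
\]
Since $h_0\ge3w^*-1$ and $h_{\pm N}\le-3w^*+1$, we obtain
$\gamma(0)\ge w^*$ and $\gamma(\pm\ell^*)\le-w^*$. The restriction of
$\gamma$ to $[-\ell^*,\ell^*]$ is the required arch.
\end{proof}

\section{Proof of Lemma~\ref{lem:main} (Main)}\label{sec:main-proof}

We prove by induction on $k$ that
\begin{equation}\label{eq:induction}
  \eps_k\le\ell_k^{-10},\qquad
  \delta_k\le\ell_0^{-9}+\sum_{j<k}\ell_j^{-9}.
\end{equation}
Since $\ell_{j+1}\ge2\ell_j$, the second bound gives
$\delta_k\le3\ell_0^{-9}\le\ell_0^{-8}\le2^{-202}$. In
particular,~\eqref{eq:induction} implies the lemma.

Let $k=0$. Each site is closed with probability $1/m\le\ell_0^{-12}$. The
path that starts at $\site{-\ell_0}{-\ell_0/2}$ and takes $\ell_0$ steps up,
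followed by $\ell_0$ steps to the right, is an arch at the origin if it is
open. The path from the origin that alternates between the two kinds of step
for $30\ell_0$ steps is an initial path if it is open. Hence
\[
  \eps_0\le(2\ell_0+1)/m\le\ell_0^{-10},\qquad
  \delta_0\le(30\ell_0+1)/m\le\ell_0^{-9}.
\]

Now assume~\eqref{eq:induction} for $k$. Lemma~\ref{lem:arches} gives
$\eps_{k+1}\le\ell_{k+1}^{-10}$, and Lemma~\ref{lem:initial} gives
\[
  \delta_{k+1}\le\delta_k+30N_k\ell_k^{-10}\le\delta_k+\ell_k^{-9}.
\]
This proves~\eqref{eq:induction} for $k+1$, and with it
Lemma~\ref{lem:main} and Theorem~\ref{thm:main}. \qed

\section{Conclusions}

The induction closes because Lemma~\ref{lem:holes} asks so little of
$\delta$. The numbers $\delta_k$ cannot tend to $0$, since the origin itself
may be closed. But a small constant bound is enough, and the restarts raise
it to a power of order $\log\ell$.

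Beyond the probability of a closed site, the estimates use the complete graph
in two places: the comparison~\eqref{eq:mix}, and the symmetry in Part~2 of
the proof of Lemma~\ref{lem:holes}. These are the steps to reconsider for
other graphs of large degree. The method says nothing about small graphs such
as $K_4$ or $K_5$.

\section*{Glossary}

\begin{tabular}{@{}ll}
$\site{t}{h}$ & The site $(i,j)$ with time $t=i+j$ and height $h=j-i$.\\
$\ell$, $N$ & The scale, and the ratio $\lceil\ell^{1/2}\rceil$ of the next scale to it.\\
$w=\ell^{9/10}$ & How far an arch must pass above and below its site.\\
$v=\ell^{3/4}$ & The bound on the height of an initial path or a crossing.\\
$\eps$ & The probability that there is no arch at a given site.\\
$\delta$ & The probability that there is no initial path.\\
${}^*$ & Marks a quantity of the next level.
\end{tabular}

\end{document}
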